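# The densest packings of slightly truncated cubes

Claude

*Autonomous unpublished manuscript*

## Abstract

We determine the optimal packing density, with all rotations allowed, of a cube whose vertices are truncated by a sufficiently small amount. The result holds in every dimension $n\ge3$ and for every symmetric convex truncation. When all vertices are truncated, a sheared cubic lattice is optimal. When only one is truncated, the optimum uses two orientations and is denser than every packing by translates. For a unit cube in three dimensions, with plane cuts of depth $t$ at all eight vertices, the density is $(27-36t^3)/(27-8t^3)$. The upper bound comes from classifying the ways in which right-angled cones can fill all but a bounded part of space. The same classification gives the packing density of congruent $\ell_p$ balls up to an error $o(p^{-2})$.

## 1 Introduction

Hilbert's eighteenth problem asks how densely congruent copies of a given solid can be arranged. Hales answered it for the ball [1]. For polyhedra that do not tile space, dense packings are plentiful but proofs of optimality are scarce.

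The densest *lattice* packing of a three-dimensional polyhedron can be computed [2]. From simulations, Torquato and Jiao conjectured that it is optimal among all packings for the centrally symmetric Platonic and Archimedean solids [3]. They later extended the conjecture to centrally symmetric particles with three equivalent principal axes [4]. Jiao, Stillinger and Torquato proposed optimal lattices for superballs, the unit balls of the $\ell_p$ norms [5].

Upper bounds are difficult because each particle can rotate. Gravel, Elser and Kallus [6] examined small balls in which the particles look like wedges. They showed that regular tetrahedra leave at least a fraction $2.6\times10^{-25}$ of space empty, and octahedra at least $1.4\times10^{-12}$. They asked for informative bounds and, ultimately, for tight ones. Much stronger bounds are known for translates [7, 8]. For congruent truncated cubes and superballs, however, the tables of [8] record only that the density is less than 1.

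In the plane, Fejes Tóth proved that lattices are optimal for all centrally symmetric convex discs [9]. In space, the exact values known to us for bounded convex bodies are inherited from a tiling or from Kepler's conjecture. The second kind applies to bodies lying between a ball and its Voronoi cell [10, 11].

In this article we prove tight bounds of a different kind. Cut each vertex of the unit $n$-cube by a plane meeting the adjacent edges at distance $t$ from that vertex. For all sufficiently small $t$, the optimal density of congruent packings is
$$\frac{1-(2t)^n/n!}{1-(2t/n)^n}.$$
It is attained by a lattice, and it exceeds the density inherited from the cube tiling. Since the shape of the cut can vary, we obtain the Torquato–Jiao conjecture for an infinite-dimensional family of bodies. We also solve the case of a single truncated vertex, where rotations strictly help. Finally, we show that the superball lattices of [5] are optimal to leading order as $p\to\infty$.

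The optimal lattice is not new. It is the lattice of Stein's notched cube tiling [12]. Whitworth found the densest lattice packings of a cube with two opposite corners removed [13], and distorted cubic packings of truncated cubes appear in simulations [14]. Our contribution is the matching upper bound over all packings.

Two limits should be stated. The admissible depth of truncation comes from a compactness argument and is not explicit. Also, we do not improve the bounds of [6] for the tetrahedron or the octahedron.

## 2 Structure of the argument and definitions

Enclose each particle in the cube from which it was cut. These cubes may overlap, but only in the removed corners, and they may leave space uncovered. A packing beats the cubic tiling exactly when the overlap exceeds the uncovered volume.

As in [6], we look at the packing in balls where each particle resembles a cone. The right angles of the cube give no obstruction at edges, so we count vertices instead. Lemma 3.2 shows that an overlap is either surrounded by a large uncovered volume or is essentially a small box. Such a box uses up $2^n$ cube vertices, so there is at most one per cube. Lemma 4.1 shows that rotating the cubes around a box uncovers more than it gains. This makes the bound exact.

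We write $|\cdot|$ for volume, $B(v,r)$ for a ball, $B_r=B(0,r)$, and $\mathbf 1=(1,\dots,1)$. The optimal densities for congruent copies and for translates of $K$ are $\delta(K)$ and $\delta_T(K)$. Both are approached by periodic packings. We fix the size of the cut and let the side $L$ of the cube grow.

**Definition 2.1.** Let $P=[0,\infty)^n$. A *profile* is a closed convex set $\Gamma\subsetneq P$, invariant under permutations of the coordinates, such that the *chip* $\Delta=\overline{P\setminus\Gamma}$ lies in the closed unit ball. Note that $\Gamma+P=\Gamma$. Put
$$\beta=\max_{x\in\Delta}x_1x_2\cdots x_n>0 .$$
To *chip* a vertex of a cube is to remove a copy of $P\setminus\Gamma$ placed at that vertex, with its axes along the edges.

The plane cut $\Gamma=\{x\in P:\sum x_i\ge1\}$ has $|\Delta|=1/n!$ and $\beta=n^{-n}$.

**Definition 2.2.** Consider a packing in which each particle is contained in an associated cube of side $L$. The *excess* $e(z)$ is the number of these cubes containing $z$, minus one. Its positive and negative parts are $e_+$ and $e_-$. A *vertex* is a vertex of one of the cubes, counted once for each cube.

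If a periodic packing has $N$ particles in a period of volume $V$, then over a period
$$\int e=NL^n-V. \tag{1}$$

Our particles fill at least half of their cubes. By volume there is therefore a constant $M$, depending only on $n$, such that any ball of radius $L$ meets at most $M$ cubes and contains at most $M$ vertices.

**Definition 2.3.** A *right cone* is an intersection of at most $n$ closed half-spaces with mutually orthogonal normals. With exactly $n$ half-spaces it is an *orthant* and has an apex. The excess of a finite family of right cones $C$ is $\sum 1_C-1$.

A *notch* is a family of $2^n$ orthants, with edges parallel to those of a box $B$ and one apex at each vertex of $B$, whose excess is $1_B$ almost everywhere. A *contact* of a notch is an $(n-1)$-dimensional intersection of facets of two of its orthants that lie on opposite sides of a common hyperplane.

## 3 Geometric lemmas

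The four lemmas of this section are proved in the Appendix. The second is the central one.

**Lemma 3.1.** *Let $\mu\ne0$ be a finitely supported function on $\mathbb R^k$ whose sum along every line parallel to a coordinate axis is zero. Then its support has at least $2^k$ points. If it has exactly $2^k$, they are the vertices of a box, and $\mu$ takes opposite values at the two ends of each edge.*

**Lemma 3.2.** *Let $n\ge2$. Suppose that the excess $e$ of a finite family of right cones vanishes almost everywhere outside a bounded set, and that $\int e_+>0$. Then the family is a notch, and its box is the intersection of two of its orthants, which point in opposite directions.*

**Lemma 3.3.** *Let $b$ have positive coordinates.*

1. *The sets $\Gamma$ and $b-\Gamma$ have disjoint interiors if and only if $b\in2\Delta$.*
2. *The sets $\Gamma$ and $b-P$ have disjoint interiors if and only if $b\in\Delta$.*

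*In either case, let $\lambda>0$, and suppose that $b-\lambda\mathbf 1$ has positive coordinates and fails the stated condition. Then the two sets contain a common ball of radius $\lambda/2$, centered in the box $[0,b]$.*

**Lemma 3.4.** *Let $(C_\sigma)$ be an axis-parallel notch with apexes $v_\sigma$. Let $w_\sigma(x)=W_\sigma x+c_\sigma$ be vector fields with $W_\sigma$ skew-symmetric. Suppose that on every unbounded contact, the fields of the two orthants have the same normal component. Then all $W_\sigma$ are equal, and the $i$-th coordinate of $c_\sigma$ depends only on the $i$-th coordinate of $v_\sigma$.*

## 4 Local lemmas

Fix an axis-parallel notch $(C_\sigma)$ whose box lies in $B_3$. A nearby family of orthants has the form $(g_\sigma C_\sigma)$, where $g=(g_\sigma)$ is a tuple of isometries close to the identity. We regard such tuples as points in the Euclidean space of tuples of affine maps.

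Some of these motions produce another notch. We may translate each orthant so that its apex goes to the corresponding vertex of another axis-parallel box. The result is the image of the original notch under a map that is affine and increasing in each coordinate. We may then apply one isometry to all the orthants.

Let $\mathcal M$ be the set of tuples obtained in this way. Near the identity it is a smooth manifold. Its tangent space at the identity consists exactly of the fields in the conclusion of Lemma 3.4. Write $\nu(g)$ for the distance from $g$ to $\mathcal M$.

**Lemma 4.1.** *For every $A>0$ there are $\rho>4$ and a neighborhood of the identity with the following property. If $g$ lies in this neighborhood and the orthants $g_\sigma C_\sigma$ have disjoint interiors in $B_\rho\setminus B_4$, then they leave uncovered a volume at least $A\,\nu(g)$ of $B_\rho$.*

*Proof.* Otherwise there are $g^k\to\mathrm{id}$ and $\rho_k\to\infty$ for which the uncovered volume is less than $A\nu_k$, where $\nu_k=\nu(g^k)>0$. Let $h^k$ be a nearest point of $\mathcal M$. Along a subsequence, $(g^k-h^k)/\nu_k$ converges to a unit vector $w=(w_\sigma)$. It consists of infinitesimal isometries and is normal to $\mathcal M$.

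Let $F$ be an unbounded contact between $C_\sigma$ and $C_\tau$. Let $f$ be the component of $w_\sigma-w_\tau$ along the unit normal pointing into $C_\sigma$. This is an affine function on $F$.

Take a compact subset $Z$ of the relative interior of $F$, outside the closure of $B_4$. No third orthant meets $Z$, because the excess vanishes there. Under $h^k$ the two facets remain coplanar. Under $g^k$ they therefore bound, near $Z$, a layer of signed thickness $\nu_k(f+o(1))$.

There is no overlap in this layer, so $f\ge0$ on $Z$. The bound on uncovered volume gives $\int_Zf\le A$. Since $Z$ is arbitrary, $f$ is nonnegative and integrable on $F\setminus B_4$.

This forces $f=0$. Indeed, $f$ is nondecreasing along a recession direction of $F$. If it were positive on a small disc in $F\setminus B_4$, translates of that disc would give an infinite integral.

Lemma 3.4 now shows that $w$ is tangent to $\mathcal M$, a contradiction. ∎

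**Lemma 4.2.** *There is $R\ge9$, depending only on $n$ and $\Gamma$, with the following property. Let $L\ge R$, and consider a packing of cubes of side $L$, each chipped at some of its vertices. For a vertex $v$, put $U(v)=\int_{B(v,R)}e_-$. Then at least one of the following holds.*

**(a)** $\displaystyle\int_{B(v,1)}e_+\le\beta+U(v)/M$.

**(b)** *The ball $B(v,3)$ contains exactly $2^n$ vertices, the ball $B(v,9)$ contains no others, and*
$$\int_{B(v,4)}e_+\le\gamma+U(v)/M .$$
*Here $\gamma=2^n\beta$ if at least two of these vertices are chipped, and $\gamma=\beta$ otherwise.*

*Proof.* Suppose not. Then there are $R_k\to\infty$, $L_k\ge R_k$, and packings in which both statements fail at a vertex placed at the origin. Write $U_k$ for the corresponding uncovered volumes. The left side of (a) is at most $M|B_1|$, so the $U_k$ are bounded.

*The limit.* At most $M$ cubes meet $B_{R_k}$. Pass to a subsequence in which their facet normals converge and their facet offsets converge in $[-\infty,\infty]$. Opposite facets are a distance $L_k\to\infty$ apart. Hence each cube either leaves every bounded set or converges locally to a right cone. A vertex stays bounded exactly when it becomes the apex of a limiting orthant. We may assume that whether it is chipped does not depend on $k$.

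The limiting particles have disjoint interiors, so the limiting cones overlap only within finitely many chips. Their uncovered set is a finite union of polyhedra of finite volume, and is thus bounded up to a null set. Because (a) fails, the limiting excess has $\int e_+\ge\beta$.

By Lemma 3.2 the limit is a notch $(C_\sigma)$, and its box is the intersection of two opposite orthants. By Lemma 3.3 the vector of side lengths lies in $2\Delta$, so the box has diameter at most 2. The origin is one of its vertices. The assertions of (b) about vertices therefore hold for large $k$.

*The inequality.* Inside any fixed ball, and for large $k$, the only cubes present coincide with orthants $g^k_\sigma C_\sigma$, where $g^k\to\mathrm{id}$. They overlap only in $B_4$. Let $\nu_k=\nu(g^k)$, and let $b^k$ be the vector of side lengths of the nearest notch in $\mathcal M$. Below, $C$ denotes constants independent of $k$.

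Points of $B_4$ move by at most $C\nu_k$ between the two configurations. Hence
$$\int_{B_4}e_+\le b^k_1\cdots b^k_n+C\nu_k .$$

The two opposite particles have disjoint interiors. Their counterparts in the nearest notch therefore cannot share a ball of radius larger than $C\nu_k$ centered in the box. By Lemma 3.3, $b^k-C\nu_k\mathbf 1\in2\Delta$. If at most one vertex is chipped, it even lies in $\Delta$. In both cases $b^k_1\cdots b^k_n\le\gamma+C\nu_k$. So there is a constant $C_0$ with
$$\int_{B_4}e_+\le\gamma+C_0\nu_k .$$

Lemma 4.1 with $A=MC_0$ gives $U_k\ge MC_0\nu_k$ for large $k$. Thus (b) holds, a contradiction. ∎

## 5 The packing density of truncated cubes

**Theorem 5.1.** *Let $n\ge3$ and let $\Gamma$ be a profile. For all sufficiently large $L$ the following hold.*

1. *Let $K$ be a cube of side $L$, chipped at a set of vertices that contains an antipodal pair. Then*
$$\delta(K)=\frac{|K|}{L^n-2^n\beta},$$
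*and this density is attained by a lattice packing.*

2. *Let $K'$ be a cube of side $L$, chipped at one vertex. Then*
$$\delta(K')=\frac{|K'|}{L^n-2^{n-1}\beta},\qquad \delta_T(K')=\frac{|K'|}{L^n-\beta}.$$

*Proof.* **Upper bounds.** Take $L\ge R$ and a periodic packing with $N$ particles per period. Sums and integrals below are over a period.

If $v$ satisfies Lemma 4.2(b), call the set of $2^n$ vertices in $B(v,3)$ a *node*. Two nodes that share a vertex are equal, by the condition on $B(v,9)$. Every vertex outside the nodes satisfies (a).

The particles have disjoint interiors, so $e_+$ is supported on the removed chips. Each chip lies within distance 1 of its vertex. Apply (b) once to each node that contains a chipped vertex, and (a) to each remaining chipped vertex.

A point is within distance $R$ of at most $M$ vertices, so the terms $U(v)/M$ add up to at most $\int e_-$. Subtracting this gives
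$$\int e\ \le\ 2^n\beta\,N_2+\beta\,N_1. \tag{2}$$
Here $N_2$ counts the nodes with at least two chipped vertices, and $N_1$ counts the chipped vertices outside these nodes.

We now count vertices in each of the three cases.

- For $K$, there are $2^nN$ vertices, so $2^nN_2+N_1\le2^nN$. Hence $\int e\le2^n\beta N$.
- For $K'$, there are $N$ chipped vertices, so $2N_2+N_1\le N$. Hence $\int e\le2^{n-1}\beta N$.
- For translates of $K'$ with $L$ large, two chipped vertices cannot be within distance 6, since the particles would overlap. Hence $N_2=0$ and $\int e\le\beta N$.

Equation (1) turns these into the three upper bounds.

**Constructions.** Let $x^*\in\Delta$ have coordinate product $\beta$, and let $b$ be $x^*$ or $2x^*$. For $z\in\mathbb Z^n$, center an axis-parallel cube at the point with coordinates
$$Lz_k-b_kz_{k-1},\qquad k=1,\dots,n,$$
where $z_0$ stands for either $z_n$ or $\lfloor z_n/2\rfloor$.

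Suppose two distinct cubes overlap, and let $d_0,\dots,d_n$ be the differences of their indices. Then $|Ld_k-b_kd_{k-1}|<L$ for all $k$. Since $b_k\le2$ and $|d_0|\le|d_n|$, we get $\max|d_k|=1$ when $L\ge4$.

If $d_k=\pm1$ for some $k\ge1$, the inequality forces $d_{k-1}=d_k$. Moreover, $d_0=\pm1$ forces $d_n=d_0$. So all the $d_k$ equal $1$, or all equal $-1$. The overlap is then a box with sides $b$, at opposite corners of the two cubes.

With $z_0=z_n$ the centers form a lattice of covolume $L^n-b_1\cdots b_n$. Place an antipodal chipped pair of $K$, or the chipped vertex of $K'$, on the main diagonal. By Lemma 3.3, the choice $b=2x^*$ packs $K$, and the choice $b=x^*$ packs $K'$.

With $z_0=\lfloor z_n/2\rfloor$ and $b=2x^*$, the volume per cube is $L^n-2^{n-1}\beta$. Each cube overlaps exactly one other: the cube $z+\mathbf 1$ if $z_n$ is odd, and the cube $z-\mathbf 1$ if $z_n$ is even. Rotating each copy of $K'$ so that its chipped vertex faces this neighbor gives a packing. ∎

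Taking the plane cut and $t=1/L$ gives the following.

**Corollary 5.2.** *For each $n\ge3$ there is $t_n>0$ such that, for $0<t\le t_n$, the unit cube with all vertices cut at depth $t$ has packing density*
$$\frac{1-(2t)^n/n!}{1-(2t/n)^n}.$$
*With only one vertex cut, the densities for congruent copies and for translates are respectively*
$$\frac{1-t^n/n!}{1-\frac12(2t/n)^n}\qquad\text{and}\qquad\frac{1-t^n/n!}{1-(t/n)^n}.$$

## 6 Application to superballs

A superball is rounded along the $(n-2)$-dimensional faces of its cube, which we call *ridges*. Here we apply Lemma 3.2 in the planes perpendicular to the ridges.

**Theorem 6.1.** *Fix $n\ge3$, and let $B^n_p$ be the unit ball of the $\ell_p$ norm in $\mathbb R^n$. As $p\to\infty$,*
$$\delta(B_p^n)=1-\binom n2\Big(\frac{\pi^2}6-\ln^22\Big)\frac1{p^2}+o\Big(\frac1{p^2}\Big),$$
*and lattice packings attain this expansion.*

*Proof.* Scale the body to $K=\{\|x\|_p\le p/2\}$, inscribed in a cube $Q$ of side $p$. The standard formula for the volume of an $\ell_p$ ball gives
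$$|K|/p^n=1-\binom n2\frac{\pi^2}{6p^2}+O(p^{-3}).$$

**Construction.** Put $\ell=p(1-2^{-1/p})$, which tends to $\ln2$. Consider the lattice of points
$$y=(p-\ell)z+\ell\Big(\sum_j z_j\Big)\mathbf 1,\qquad z\in\mathbb Z^n.$$
If $\sum z_j\ne0$, some coordinate has $|y_i|\ge p$. If $\sum z_j=0$ and $z\ne0$, two coordinates have $|y_i|\ge p-\ell$. In both cases $\|y\|_p\ge p$, so the lattice packs $K$. Its covolume is
$$(p-\ell)^{n-1}\big(p+(n-1)\ell\big)=p^n-\Big(\binom n2\ln^22+o(1)\Big)p^{n-2}.$$
For $n=3$ this is the lattice of [5], up to symmetry and exponentially small terms.

**Upper bound.** By (1), it suffices to exclude a sequence of periodic packings, with $p\to\infty$, for which
$$\int e\ge\Big(\binom n2\ln^22+\eta\Big)p^{n-2}N \tag{3}$$
for some fixed $\eta>0$. In such packings $\int e_-\le\int e_+\le N|Q\setminus K|\le Cp^{n-2}N$.

*Step 1: the overlap lies near the ridges.* For $x\in Q\setminus K$, the numbers $s_i=p/2-|x_i|$ satisfy $\sum_i \exp(-2s_i)>1$. If the two smallest are $s_1\le s_2$ and $s_2$ is large, this gives $s_1\le n\exp(-2s_2)$. We can therefore fix $D$, independent of $p$, so that the set $Z$ of points within distance $D$ of a ridge satisfies
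$$\int_{Z^c}e_+\le\tfrac\eta2\,p^{n-2}N.$$

*Step 2: sharing the overlap among ridges.* Let $\mu$ be the sum of the $(n-2)$-dimensional volume measures on all ridges. Its mass per period is $4\binom n2p^{n-2}N$. Fix $r\ge2D$, and for $v$ on a ridge put
$$G(v)=\int_{Z\cap B(v,r)}\frac{e_+(z)}{\mu(B(z,r))}\,dz .$$
Then $\int G\,d\mu=\int_Ze_+$, and $G$ is bounded independently of $p$.

*Step 3: most ridge points are regular.* Put $R=p^{1/8}$ and fix $A$. Call a point $v$ of a ridge $F$ *regular* if both of the following hold.

- For every cube meeting $B(v,R)$, each facet hyperplane that meets this ball has a unit normal whose component along $F$ has length at most $p^{-1/2}$.
- The uncovered volume in $B(v,R)$ is at most $AR^{n-2}$.

Only boundedly many cubes come near $F$. So the first condition fails on a fraction $O(Rp^{1/2}/p)=o(1)$ of $F$. By Markov's inequality, the second fails on a fraction $O(1/A)$ of the mass of $\mu$.

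*Step 4: the limit at regular points.* Take any sequence of regular points. Move them to the origin, with their ridges along $\{0\}\times\mathbb R^{n-2}$. Along a subsequence, the cubes that stay near the origin converge to products of planar right cones with $\mathbb R^{n-2}$. In a quadrant, the limiting particle has cross-section
$$\{s:\exp(-2s_1)+\exp(-2s_2)\le1\}.$$
In a half-plane it fills the half-plane.

The removed part of a quadrant has finite area, so the planar cones overlap in finite area. Over $B_R$, the facets differ from product position by $O(Rp^{-1/2})=o(1)$. The second regularity condition therefore bounds the uncovered planar area by $CA$. The planar excess is polyhedral and integrable, so it has bounded support.

By Lemma 3.2, either there is no overlap and $G\to0$, or the cones form a notch. In the second case, the four ridges pass through the vertices of a rectangle $B$ with sides $b_1,b_2$. The two opposite particles cannot both contain the center of $B$ in their interiors, so
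$$\exp(-b_1)+\exp(-b_2)\ge1.$$

This implies $|B|\le\max_{0<x<1}\ln x\ln(1-x)=\ln^22$. To locate the maximum, note that the derivative has the sign of $(1-x)\ln(1-x)-x\ln x$. That function is concave on $[0,\frac12]$ and vanishes at both ends. The same constraint shows that $|B|\to0$ as $\operatorname{diam}B\to\infty$.

Let $\kappa(a)$ be the $(n-2)$-volume of a ball of radius $\sqrt{r^2-a^2}$. There are two cases.

- If $\operatorname{diam}B\le\sqrt r$, all four ridges contribute to $\mu(B(z,r))$, and $\limsup G\le|B|\,\kappa(0)/(4\kappa(\sqrt r))$.
- Otherwise $\limsup G\le|B|\,\kappa(0)/\kappa(D)$, and $|B|$ is small when $r$ is large.

Thus, uniformly on regular points, $\limsup G\le\frac14\ln^22+\varepsilon(r)$, where $\varepsilon(r)\to0$ as $r\to\infty$.

Choose $r$ large, and then $A$ large. For large $p$, Steps 2–4 give
$$\int_Ze_+<\Big(\binom n2\ln^22+\frac\eta2\Big)p^{n-2}N.$$
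Together with Step 1, this contradicts (3). ∎

## 7 Conclusion and possible extensions

We have obtained tight upper bounds for congruent packings of a family of polyhedra that do not tile space. The bounds are local. They can be tight because the cost of misalignment grows with the radius of the ball examined, while the gain stays confined to the chips.

The most natural next step is an explicit threshold in Corollary 5.2. For $n=3$ and $t=1-1/\sqrt2$, the body is the Archimedean truncated cube. There the formula gives $0.9737\ldots$, its optimal lattice density [2]. Extending our bound to this value of $t$ would settle the Torquato–Jiao conjecture for that solid. For superballs, exact optimality at large $p$ remains open.

The regular tetrahedron and octahedron are not close to a tile in the sense used here. Their cones do not appear at a scale small compared with the particles, and the challenge posed in [6] will need other ideas.

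## Appendix: proofs of the geometric lemmas

*Proof of Lemma 3.1.* The case $k=1$ is clear. For each $i$, the vanishing of the line sums shows that at least two hyperplanes $x_i=\text{const}$ meet the support. By induction, each contains at least $2^{k-1}$ of its points.

If there are only $2^k$ points, each coordinate takes exactly two values, so the support is the vertex set of a box. The line sums give the last assertion. ∎

*Proof of Lemma 3.2.* We use iterated jumps, in the manner of Hadwiger's flag functionals [15]. Let $f$ be an integer combination of indicator functions of polyhedra, and let $a=(a_1,\dots,a_n)$ be an orthonormal basis. Define
$$D_af(z)=\sum_{\sigma\in\{\pm1\}^n}\sigma_1\cdots\sigma_n\,f\Big(z+\sum_j\sigma_j\varepsilon^ja_j\Big),$$
with $\varepsilon>0$ sufficiently small. The sample points avoid the finitely many hyperplanes involved, so the value depends only on $f$ up to null sets. We need three facts.

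(i) *For a right cone $C$, we have $D_a1_C(z)=0$ unless $C$ is an orthant with apex $z$ and edge directions $\pm a_j$. In that case the value is the product of these signs.*

Consider a half-space with normal $u$ whose boundary contains $z$. Whether it contains a sample point is decided by $\sigma_j$, where $j$ is the first index with $\langle u,a_j\rangle\ne0$. The alternating sum vanishes unless every $j$ arises in this way from a facet of $C$. The normal belonging to $j=n$ is then $\pm a_n$. By orthogonality, the normal belonging to $j=n-1$ is $\pm a_{n-1}$, and so on.

(ii) *If $f$ has bounded support, then $D_af$ sums to zero along every line parallel to $a_1$.*

Form the alternating sum over $\sigma_2,\dots,\sigma_n$ only. This gives a step function on the line, with bounded support, whose jumps are the values of $D_af$.

(iii) *If $f$ has bounded support and is not zero almost everywhere, then $D_af(z)\neq0$ for some $a$ and $z$.*

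This is clear for $n=1$. In general, there is a hyperplane across which $f$ has a nonzero jump. That jump is a function of the same kind in dimension $n-1$. Apply induction to it, and let $a_n$ be the unit normal.

Now choose $a$ with $\mu=D_ae\neq0$. By (i), $\mu(z)$ is a signed count of the orthants of the family with apex $z$ and edges along the $a_j$. In particular, $\mu$ does not depend on the order of the basis. By (ii), it therefore sums to zero along lines in all $n$ directions. By Lemma 3.1, the family contains at least $2^n$ such orthants, with distinct apexes.

Each orthant occupies a fraction $2^{-n}+o(1)$ of a large ball, and every right cone occupies a positive fraction. Since $e$ has bounded support, these $2^n$ orthants are the whole family. By Lemma 3.1, their apexes are the vertices of a box $B$, and their signs alternate.

In the coordinates given by $a$, we thus have $\partial_1\cdots\partial_ne=\pm\partial_1\cdots\partial_n1_B$ as distributions. Both functions have bounded support, so $e=\pm1_B$. The sign is positive because $\int e_+>0$.

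Finally, some two orthants have a common interior, which lies in $B$. This intersection is bounded, so the two point in opposite directions. Their apexes are then vertices of $B$ that differ in every coordinate, and the intersection is $B$. ∎

*Proof of Lemma 3.3.* The interiors meet exactly when $b$ lies in $\operatorname{int}\Gamma+\operatorname{int}\Gamma=2\operatorname{int}\Gamma$ in the first case, and in $\operatorname{int}\Gamma+\operatorname{int}P=\operatorname{int}\Gamma$ in the second. A point with positive coordinates lies outside $\operatorname{int}\Gamma$ exactly when it lies in $\Delta$.

For the last assertion use $\Gamma+P=\Gamma$. The ball may be centered at $b/2$ in the first case, and at $b-\frac\lambda2\mathbf 1$ in the second. ∎

*Proof of Lemma 3.4.* Let $H=\{x_i=\text{const}\}$ contain a facet of the box. Exactly $2^{n-1}$ orthants have their apex on $H$, and these are the orthants with a facet $F_\sigma$ in $H$. Put $s_\sigma=\pm1$ according to the side of $H$ on which $C_\sigma$ lies.

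Group these orthants according to the affine function that the $i$-th component of $w_\sigma$ defines on $H$. Let $\mathcal G$ be one group.

Outside the box, the orthants cover space exactly once. So almost every distant point of $H$ lies either in no $F_\sigma$, or in exactly two, with opposite signs. Far enough out, those two facets form an unbounded contact, and so they belong to the same group. Hence
$$\sum_{\sigma\in\mathcal G}s_\sigma1_{F_\sigma}$$
has bounded support in $H$.

Its mixed derivative in the $n-1$ coordinates of $H$ consists of masses $\pm1$ at the distinct apexes of $\mathcal G$. By (ii) above, these masses have zero line sums. Lemma 3.1 shows that $\mathcal G$ has at least $2^{n-1}$ members, so there is only one group.

It follows that $(c_\sigma)_i$ and $(W_\sigma)_{ij}$ are constant on the vertices of each facet $x_i=\text{const}$ of the box. By skew-symmetry, $(W_\sigma)_{ij}$ is also constant on each facet $x_j=\text{const}$. Each facet of the first kind shares vertices with both facets of the second kind, so $(W_\sigma)_{ij}$ is independent of $\sigma$. ∎
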